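\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[left=28mm,right=28mm,top=25mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
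\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{The Small Cohen-Macaulay Conjecture holds up to one link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13C40, 13C20, 13D22}

\begin{abstract}
We prove that every complete local domain of dimension at least two with infinite residue field is directly linked to a domain having a maximal Cohen-Macaulay module of rank one. The proof works in all characteristics. It follows that a question of Strooker and St\"uckrad from 1993, whether the existence of small Cohen-Macaulay modules passes through linkage, is equivalent to the Small Cohen-Macaulay Conjecture itself. Using the recent counterexamples to that conjecture, we show that the answer is negative, even for directly linked normal domains and for evenly linked normal domains with the same non-top local cohomology.
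\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(B,\fm)$ be a complete local ring of dimension $n$. A \emph{small Cohen-Macaulay module} over $B$ is a non-zero finitely generated module of depth $n$. This paper determines the relation between the following two problems.

\medskip
\textbf{Small Cohen-Macaulay Conjecture} (Hochster \cite{Ho})\textbf{:} Every complete local domain has a small Cohen-Macaulay module.

\medskip
\textbf{Linkage Question} (Strooker and St\"uckrad \cite[page 158]{SS})\textbf{:} Does a local ring have a small Cohen-Macaulay module whenever some ring linked to it has one?

\medskip
We take the question in the form recorded in \cite[Section 1]{Ta2}. It is natural in view of the theorem of Peskine and Szpiro \cite{PS} that linkage preserves the Cohen-Macaulay property.

The conjecture holds in dimension at most two. In higher dimension, small Cohen-Macaulay modules have been constructed under hypotheses on the Frobenius map \cite{Schou} or on the local cohomology of the ring \cite{ST,Xie}. Ma \cite{Ma} gave Segre products having no such module of rank one. In 2026, following work of Anghel on the graded case and an argument proposed by Chen \cite{Ch}, a three-dimensional counterexample over $\mathbb C$ appeared in \cite{OAI}. Anghel \cite{An} then obtained counterexamples with isolated singularities in every dimension $n\ge3$.

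Classical linkage theory settles one case of the Linkage Question. If $\depth B\ge n-1$, then the canonical module of any link $B'$ of $B$ is maximal Cohen-Macaulay (see \cite{Sche} and Lemma \ref{LemLink}). Thus a bare negative answer can already be read off from \cite{OAI}. This argument fails whenever $\depth B\le n-2$, and the ring $B'$ in it is never normal unless $B$ is Cohen-Macaulay. Our main result needs no hypothesis on the depth.

\medskip
\textbf{Main Theorem} (Theorem \ref{ThmMain})\textbf{:} \emph{Let $A$ be a complete regular local ring with infinite residue field. Let $\fb\ne0$ be an ideal such that $A/\fb$ is reduced and equidimensional of dimension at least two. Then $\fb$ is geometrically linked to a prime ideal $\fa$ such that $A/\fa$ has a small Cohen-Macaulay module of rank one.}

\medskip
So in each characteristic, for complete rings with infinite residue field, the Linkage Question is equivalent to the conjecture. This remains true if the question is only asked for a quasi-Gorenstein domain linked to an almost complete intersection domain (Corollary \ref{CorEquivalence}).

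We also prove that a normal quotient $A/\fb$ is linked in two steps to a normal domain that has a small Cohen-Macaulay module of rank one and the same non-top local cohomology (Theorem \ref{ThmEven}). Combining these results with \cite{OAI,An}, we answer the Linkage Question negatively for evenly linked normal domains in every dimension $n\ge3$, and for directly linked normal domains in every dimension $n\ge5$ (Corollary \ref{CorNegative}). Only this last corollary depends on the 2026 counterexamples.

Section \ref{SecPrelim} contains the auxiliary lemmas, Section \ref{SecDivisors} the central construction, and Section \ref{SecMain} the results on linkage. The proof of the Main Theorem has three parts.

\begin{enumerate}[(i)]
\item We realize $\Spec A/\fb$ as a divisor $D$ on a normal complete intersection $V$. An effective divisor in the class $-[D]$ having no component in common with $D$ is then a link of $D$. This way of viewing linkage is standard; see \cite{PS,HU,Ha}.
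\item A high even syzygy $M$ of the ideal of $D$ is a maximal Cohen-Macaulay $V$-module of determinant $-[D]$. If $r$ is its rank, the cokernel of an injection $V^r\to M$ is Cohen-Macaulay of codimension one, or zero, and its divisor has class $-[D]$. We choose the first $r-1$ columns as in a Bourbaki sequence (\cite[VII, \S4]{Bo}, \cite{HK}).
\item We choose the last column so that this divisor is prime. A local Bertini argument confines the intersections of its components to a fixed subscheme of codimension two. When the last column is sufficiently small in the $\fm$-adic topology, this forces the divisor to be irreducible.
\end{enumerate}

\section{Preliminaries}\label{SecPrelim}

All rings are commutative and Noetherian. We write $\mu(N)$ for the minimal number of generators of a finite module $N$ over a local ring, and $\Min(I)$ for the set of minimal primes of an ideal $I$. For a local ring $(V,\fm)$, the initial form of $y\in V$ in $\gr_\fm V$ is denoted by $y^*$, and the ideal of initial forms of $J$ by $\ini(J)$. We freely use that complete local rings are excellent, and in particular catenary.

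\subsection{Preliminaries on linkage}

\begin{defi}
Let $A$ be a regular local ring, and let $\fa,\fb$ be radical ideals of pure height $c$ with no common minimal prime. They are \emph{geometrically linked} if $\fc=\fa\cap\fb$ is generated by a regular sequence. In this case $\fa=\fc:\fb$ and $\fb=\fc:\fa$, and we also call $A/\fa$ and $A/\fb$ geometrically linked. A quotient $A/\fb$ is \emph{quasi-Gorenstein} if it is isomorphic to its canonical module. A quotient $A/\fa$ is an \emph{almost complete intersection} if $\mu(\fa)=\hgt\fa+1$.
\end{defi}

The next lemma is well known (see \cite{PS,Sche}).

\begin{lem}\label{LemLink}
Let $B=A/\fb$ and $B'=A/\fa$ be geometrically linked of dimension $n$, where $A$ is complete.
\begin{enumerate}[(i)]
\item If $B$ is quasi-Gorenstein, then $\mu(\fa)\le\hgt\fa+1$.
\item $B'$ satisfies $(S_2)$ if and only if $H^{n-1}_\fm(B)=0$.
\item $\omega_{B'}$ is maximal Cohen-Macaulay if and only if $\depth B\ge n-1$.
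\end{enumerate}
\end{lem}

\begin{proof}
Set $C=A/\fc$, a Gorenstein ring of dimension $n$. We have $\fa/\fc\cong\Hom_C(B,C)=\omega_B$, which gives (i). By symmetry $\fb/\fc\cong\omega_{B'}$, so (iii) follows from the exact sequence $0\to\fb/\fc\to C\to B\to0$. Dualizing this sequence gives
\[
0\to B'\to\Hom_C(\fb/\fc,C)\to\Ext^1_C(B,C)\to0 .
\]
The middle term satisfies $(S_2)$. The last term is the Matlis dual of $H^{n-1}_\fm(B)$. It vanishes at primes of $C$ of height at most one, since $B$ is reduced. If it is zero, then $B'$ satisfies $(S_2)$. If it is non-zero, then $B'$ has depth at most one at a minimal prime of its support, and $(S_2)$ fails.
\end{proof}

\subsection{Preliminaries on general elements}

We need one element that is both basic, in the sense of Eisenbud and Evans \cite{EE}, and satisfies a module version of the local Bertini theorem of Flenner \cite{Fl} and Trivedi \cite{Tr}. We therefore give a proof.

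\begin{lem}\label{LemGeneral}
Let $(V,\fm,K)$ be a complete local ring with $K$ infinite, and let $\fb$ be a proper ideal, possibly zero. Assume that $V$ and $V/\fb$ are equidimensional. Let $N$ be a finite $V$-module. Suppose given finitely many primes $\fp_i$ and proper submodules $W_i\subsetneq N_{\fp_i}$. Then there is $f\in N$ such that:
\begin{enumerate}[(i)]
\item $f\notin W_i$ for all $i$;
\item $f\notin\fp N_\fp$ for every prime $\fp\supseteq\fb$ with $\mu(N_\fp)>\hgt(\fp/\fb)$;
\item $f\notin\fp^2N_\fp$ for every prime $\fp\ne\fm$ such that $N_\fp$ is free and non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
We say that a property holds for \emph{general} $t\in V^s$ if it holds whenever the image $\bar t\in K^s$ lies in some fixed non-empty Zariski open set.

\medskip
\textbf{Claim:} Let $V'\neq0$ be a quotient ring of $V$, and let $E$ be a $V'$-module generated by $e_1,\dots,e_s$. For general $t\in V^s$ and every $\fp\in\Spec V'$,
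\begin{equation}\label{EqClaim}
\textstyle\sum_i t_ie_i\in\fp E_\fp\quad\Longrightarrow\quad\dim V'/\fp\le\dim V'-\mu(E_\fp).
\end{equation}

To prove the claim, partition $\Spec V'$ into finitely many integral locally closed subschemes on each of which $E$ restricts to a free sheaf. Let $S$ be one of them, with generic point $\fp_S$, and let $\rho$ be the rank of $E|_S$. The equation $\sum T_ie_i=0$ defines a vector subbundle of rank $s-\rho$ of $\mathbb A^s_S$. Let $\Spec D$ be its reduced closure in $\mathbb A^s_{V'}$. Then $D$ is a finitely generated domain of transcendence degree $s-\rho$ over $V'/\fp_S$. Hence $G=\gr_{\fm D}D$ satisfies
\[
\dim G\le\dim D\le\dim V'+s-\rho .
\]
Since $G$ is a finitely generated $K[T_1,\dots,T_s]$-algebra, for general $t$ the fiber $G/(T-\bar t)$ is zero or has dimension at most $\dim V'-\rho$. The ring $D/(T-t)$ is a quotient of $V'$, and its associated graded ring is a quotient of this fiber. Every $\fp\in S$ at which $\sum t_ie_i$ vanishes belongs to $\Spec D/(T-t)$. The claim follows.

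\medskip
By Cohen's theorem, write $V=Q/H$ with $Q=\Lambda[[x_1,\dots,x_e]]$, where $\Lambda$ is a field or a complete discrete valuation ring, with residue field $K$. Choose generators $g_i$ of $N$, and let $f_1,\dots,f_s$ be the list of all $g_i$ and all $x_lg_i$. Put $f=\sum t_if_i$.

The vectors $t\in V^s$ with $f\in W_i$ form a proper submodule. By Nakayama's lemma its image in $K^s$ is a proper subspace. So (i) holds for general $t$. Condition (ii) holds for general $t$ by the claim applied to $N/\fb N$ over $V/\fb$.

For (iii), let $\Omega$ be the quotient of $\bigoplus_lV\,dx_l$ by the gradients of the elements of $H$. It comes with a $\Lambda$-linear derivation $d:V\to\Omega$. Let $\fp\in\Spec V$ have preimage $\mathfrak P\subset Q$. The gradient map $H_{\mathfrak P}\to\kappa(\fp)^e$ factors through the image of $H_{\mathfrak P}$ in the cotangent space of the regular local ring $Q_{\mathfrak P}$. That image has dimension at most $\hgt H_{\mathfrak P}\le e+1-\dim V$. Therefore
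\begin{equation}\label{EqOmega}
\mu(\Omega_\fp)\ge\dim V-1 .
\end{equation}

Consider the module of principal parts $E=N\oplus(\Omega\otimes_VN)$, with action
\[
u\cdot(g,\eta)=(ug,\ u\eta-du\otimes g).
\]
There is an exact sequence $0\to\Omega\otimes N\to E\to N\to0$. The map $j(g)=(g,0)$ is $\Lambda$-linear and satisfies
\[
j(ug)=u\,j(g)+(0,du\otimes g).
\]
This formula shows that $j(f_1),\dots,j(f_s)$ generate $E$. It also shows that $g\in\fp^2N_\fp$ implies $j(g)\in\fp E_\fp$. If $N_\fp$ is free and non-zero, then $\mu(E_\fp)\ge\dim V$ by \eqref{EqOmega}.

As $K$ is infinite, we can choose a general $t$ with coordinates in $\Lambda$. Then $j(f)=\sum t_ij(f_i)$. If $N_\fp$ is free and non-zero and $f\in\fp^2N_\fp$, then \eqref{EqClaim} gives $\dim V/\fp\le0$. This proves (iii).
\end{proof}

\subsection{Preliminaries on conductors and initial forms}

The following finite determinacy statement controls the divisor we construct along the singular locus of the ambient ring.

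\begin{lem}\label{LemConductor}
Let $(O,\fq)$ be an excellent normal local domain of dimension two, and let $0\ne f_0\in O$ generate a radical ideal. There are $a,b\ge1$ such that, for every $f\in f_0+\fq^b$, the ring $O/fO$ is reduced and its conductor contains the image of $\fq^a$.
\end{lem}

\begin{proof}
We may assume $f_0\in\fq$. By Lipman's theorem \cite{Li}, finitely many normalized blow-ups of closed points, starting with $\fq$, give a regular scheme $Y\to\Spec O$. After further point blow-ups, the strict transform $\Gamma_0$ of $\Spec O/f_0O$ is regular. By construction there is an effective exceptional divisor $Z$ such that $\cO_Y(-Z)$ is ample. Write $\operatorname{div}_Y(f_0)=\Gamma_0+E$ with $E$ exceptional. Choose $s$, and then $a$ and $b$, such that
\[
H^1\big(Y,\cO_Y(-\Gamma_0-sZ)\big)=0,\qquad \fq^a\cO_Y\subseteq\cO_Y(-sZ),\qquad \fq^b\cO_Y\subseteq\fq^2\cO_Y(-E).
\]

Let $f\in f_0+\fq^b$. Then $\operatorname{div}_Y(f)=\Gamma+E$, where $\Gamma$ is effective and has local equations congruent to those of $\Gamma_0$ modulo $\fq^2\cO_Y$. So $\Gamma$ has the same finitely many closed points as $\Gamma_0$, and it is regular at each of them. Hence $\Gamma$ is regular and finite over $\Spec O/fO$, and is isomorphic to it away from $\fq$. It follows that the Cohen-Macaulay ring $O/fO$ is reduced, with normalization $H^0(\Gamma,\cO_\Gamma)$.

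Since $\Gamma$ is linearly equivalent to $\Gamma_0$, the map
\[
H^0\big(Y,\cO_Y(-sZ)\big)\to H^0\big(\Gamma,\cO_\Gamma(-sZ)\big)
\]
is surjective. Its source lies in $O$, and its target contains $\fq^aH^0(\Gamma,\cO_\Gamma)$. This proves the assertion about the conductor.
\end{proof}

The next lemma is our criterion for irreducibility.

\begin{lem}\label{LemDeep}
Let $(V,\fm)$ be a complete local domain of dimension $n+1$, and let $\fd$ be a proper ideal with $\dim V/\fd\le n-1$. There is an integer $\ell$ such that no two proper ideals $J_1,J_2$ satisfy
\[
\dim V/J_1=\dim V/J_2=n,\qquad \fd\subseteq J_1+J_2,\qquad J_1J_2\subseteq\fm^\ell .
\]
\end{lem}

\begin{proof}
Set $G=\gr_\fm V$. We have $\dim G/\ini(\fd)\le n-1$. By homogeneous prime avoidance, choose successively $y_1,y_2,y_3\in\fd$ such that $y_i^*$ avoids the primes of $G$ of dimension $n+1$ and, for each $h<i$, the minimal primes of $(y_h^*)$ of dimension $n$. Then
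\begin{equation}\label{EqPairs}
\dim G/(y_h^*,y_i^*)\le n-1\qquad(h\ne i).
\end{equation}
Let $j$ exceed the $\fm$-adic orders of $y_1,y_2,y_3$. Take a discrete valuation $v$ of the fraction field of $V$ that is non-negative on $V$ and positive on $\fm$. The ideals $\{u\in V:v(u)\ge s\}$ have zero intersection. By Chevalley's lemma, one of them is contained in $\fm^j$. Fix such an $s$ and set $\ell=2s$. Then $uu'\in\fm^\ell$ implies that $u\in\fm^j$ or $u'\in\fm^j$.

Suppose that $J_1,J_2$ exist. Write $y_i=u_i+u_i'$ with $u_i\in J_1$ and $u_i'\in J_2$. One of these two summands lies in $\fm^j$, so the other has initial form $y_i^*$. Thus one of $\ini(J_1)$ and $\ini(J_2)$ contains two of the $y_i^*$. This contradicts \eqref{EqPairs}.
\end{proof}

\section{Prime divisors with a small Cohen-Macaulay module of rank one}\label{SecDivisors}

This section proves the following statement about divisor classes, from which the results on linkage will be deduced.

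\begin{prop}\label{PropDivisor}
Let $(V,\fm)$ be a complete Cohen-Macaulay normal local domain of dimension $n+1\ge3$ with infinite residue field. Let $I$ be a radical ideal of pure height one. Then there are $f\in I$ and a height one prime $P\notin\Min(I)$ such that:
\begin{enumerate}[(i)]
\item $fV=I\cap P$;
\item $V/P$ has a small Cohen-Macaulay module of rank one;
\item $V/P$ satisfies $(R_1)$, provided $I_\fq$ is principal for every prime $\fq$ of height two.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the set of height two primes at which $V$ is not regular. It is finite, since $V$ is normal and excellent. Let $\mathcal P$ be the set of primes $\fq$ of height at most two such that $I_\fq$ is principal. It contains every prime of height at most two outside $T$. Neither $T$ nor $\mathcal P$ contains $\fm$. In this proof Lemma \ref{LemGeneral} is always applied with $\fb=0$.

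\medskip
\textbf{Step 1: A maximal Cohen-Macaulay module of determinant $I$.}
Let $M$ be the direct sum of $V^2$ and the $2j$-th syzygy of $I$, where $2j\ge n+1$. Then $M$ is maximal Cohen-Macaulay of some rank $r\ge2$. On the open set where $I$ is locally free, $M$ is locally free. Taking determinants in the syzygy sequences gives $\det M\cong I$ on that open set.

\medskip
\textbf{Step 2: A Bourbaki sequence.}
Consider a finite module of rank at least three that is free at every prime of $\mathcal P$. By Lemma \ref{LemGeneral}(ii), it has an element that is part of a basis at each of these primes. Applying this $r-2$ times, we get a quotient $M'=M/V^{r-2}$ of rank two that is free at every prime of $\mathcal P$. By the same lemma, choose $g\in M'$ such that
\begin{align*}
g&\notin\fq M'_\fq&&\text{if }\hgt\fq\le1\text{ or }\fq\in T,\\
g&\notin\fq^2M'_\fq&&\text{if }\fq\in\mathcal P .
\end{align*}
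Set $N=M'/Vg$. We obtain an exact sequence
\begin{equation}\label{EqBourbaki}
0\to V^{r-1}\to M\to N\to0 .
\end{equation}
The module $N$ is free of rank one at the primes of height at most one and at the primes of $T\cap\mathcal P$. Moreover $\depth N_\fq\ge\hgt\fq-1$ for all $\fq$. Hence $N$ is torsion-free.

Let $U$ be the open set where both $N$ and $I$ are locally free. Its complement has codimension at least two, and $N|_U\cong\det M|_U\cong I|_U$. Since $I$ is reflexive, this identifies $N$ with a submodule of $H^0(U,I)=I$. We thus regard $N$ as an ideal satisfying
\begin{equation}\label{EqNI}
N\subseteq I,\qquad N_\fq=I_\fq\quad\text{whenever }\hgt\fq=1 .
\end{equation}

Let $\fq\notin T$ have height two. We define a map $\lambda_\fq:N_\fq\to V_\fq$ that is an isomorphism at all height one primes of $V_\fq$. If $N_\fq$ is free, take any isomorphism. The remaining primes $\fq$ form a finite set $T'$. For $\fq\in T'$, write $g=(\alpha,\beta)$ in a basis of $M'_\fq$, and let $\lambda_\fq$ be induced by $(u,v)\mapsto\alpha v-\beta u$. By the choice of $g$, the ideal $(\alpha,\beta)$ lies in no height one prime, and it is not contained in $\fq^2V_\fq$. In particular $\lambda_\fq^{-1}(\fq^2V_\fq)$ is a proper submodule of $N_\fq$.

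\medskip
\textbf{Step 3: Fixing the constants.}
By Lemma \ref{LemGeneral}, choose $f_0\in N$ with $f_0\notin\fq N_\fq$ for $\fq\in\Min(I)\cup T$, and $f_0\notin\fq^2N_\fq$ for all $\fq$ of height one. By \eqref{EqNI}, $f_0$ has valuation at most one at each height one prime. So $f_0V$ is radical. Choose $a,b\ge1$ such that Lemma \ref{LemConductor} holds for $f_0\in V_\fq$ for every $\fq\in T$.

Let $\ft$ be the intersection of the primes in $T$, with $\ft=\fm$ if $T$ is empty. Let $\fe$ be the annihilator of $\Ext^1_V(N,V)$, and set
\[
\fd=\fe\,\ft^a .
\]
Since $N$ is free in codimension one, $\dim V/\fd\le n-1$. Let $\ell$ be the integer attached to $\fd$ by Lemma \ref{LemDeep}. By the Artin-Rees lemma there is $k\ge1$ with
\begin{equation}\label{EqAR}
(\fm^k:f_0)\subseteq\fm^\ell .
\end{equation}

\medskip
\textbf{Step 4: Choosing $f$.}
Pick $x\in\fm$ outside all primes of $T$, and set
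\[
N'=Vx^kf_0+\ft^b\fm^kN\ \subseteq\ \fm^kN .
\]
We have $N'_\fq=N_\fq$ for every $\fq\notin T$ of height at most two. For $\fq\in T$ we have $N'_\fq=V_\fq f_0+\fq^bN_\fq$. Its submodule $\fq V_\fq f_0+\fq^bN_\fq$ is proper, because $f_0\notin\fq N_\fq$. Applying Lemma \ref{LemGeneral} to $N'$, we find $f\in N'$ such that:
\begin{enumerate}[(a)]
\item $f\notin\fq N_\fq$ for $\fq\in\Min(I)$;
\item $f\notin\fq^2N_\fq$ for every $\fq\notin T\cup T'$ of height at most two;
\item $\lambda_\fq(f)\notin\fq^2V_\fq$ for $\fq\in T'$;
\item for each $\fq\in T$ there is a unit $u\in V_\fq$ with $uf\in f_0+\fq^bN_\fq$.
\end{enumerate}

\medskip
\textbf{Step 5: The Cohen-Macaulay module and its support.}
Set $L=N/Vf$. It is a torsion module, and it is non-zero because $f\in\fm N$. By \eqref{EqBourbaki} there is an exact sequence
\[
0\to V^r\to M\to L\to0 .
\]
Thus $L$ is Cohen-Macaulay of dimension $n$, and its associated primes have height one.

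Let $\fq$ have height one. If $\fq\in\Min(I)$, then by (a) and \eqref{EqNI} the element $f$ has valuation one at $\fq$, and $L_\fq=0$. Otherwise $L_\fq=V_\fq/fV_\fq$, which has length at most one by (b). Let $J$ be the intersection of the height one primes that contain $f$ but not $I$. We conclude that
\[
fV=I\cap J,\qquad JL=0,\qquad L_\fq\cong\kappa(\fq)\quad\text{for all }\fq\in\Min(J).
\]
Hence $L$ is a small Cohen-Macaulay module of rank one over the reduced ring $B'=V/J$.

\medskip
\textbf{Step 6: Regularity in codimension one.}
Let $\fq\notin T$ be a height two prime containing $J$. Since $\lambda_\fq$ is an isomorphism in codimension one, the divisor of $\lambda_\fq(f)$ is that of $J_\fq$. So $\lambda_\fq(f)$ generates $J_\fq$. By (b) and (c) it does not lie in $\fq^2V_\fq$. Since $V_\fq$ is regular, $B'_\fq$ is a discrete valuation ring.

Under the hypothesis of (iii) we have $T\subseteq\mathcal P$. Then for $\fq\in T$ the module $N_\fq$ is free, and $f$ generates it by (d). So $L_\fq=0$, and $\fq$ does not contain $J$. In this case $B'$ satisfies $(R_1)$.

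\medskip
\textbf{Step 7: Proving that $J$ is prime.}
Suppose not. Split $\Min(J)$ into two non-empty sets, with intersections $J_1$ and $J_2$. Let $\varepsilon$ be the idempotent of the total quotient ring $Q(B')$ that equals $1$ on $\Min(J_1)$ and $0$ on $\Min(J_2)$.

Let $y\in\ft^a$. We claim that $y\varepsilon\in B'_\fq$ for every height two prime $\fq\supseteq J$ of $V$. If $\fq\notin T$, then $B'_\fq$ is a domain by Step 6, so $\varepsilon$ is $0$ or $1$ there. If $\fq\in T$, extend $\varepsilon$ by zero to an idempotent of $Q(V/fV)$. By (d) and Lemma \ref{LemConductor}, its product with $y$ lies in $V_\fq/fV_\fq$. Projecting to $B'_\fq$ proves the claim.

Since $L$ is maximal Cohen-Macaulay over $B'$, an element of $L\otimes Q(B')$ belongs to $L$ once it does so at every height one prime of $B'$. Therefore multiplication by $y\varepsilon$ is an endomorphism of $L$. Let $\varphi:N\to L$ be its composite with the projection $N\to L$. The sequence $0\to V\xrightarrow{f}N\to L\to0$ gives an exact sequence
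\[
\Hom_V(N,N)\to\Hom_V(N,L)\to\Ext^1_V(N,V).
\]
Here $\Hom_V(N,N)=V$, because $V$ is normal and $N$ is a non-zero ideal. So for $z\in\fe$, the map $z\varphi$ is induced by multiplication by some $u\in V$. As $L$ has rank one, $zy\varepsilon$ equals the image of $u$ in $Q(B')$. This means that $u\in J_2$ and $zy-u\in J_1$. We have proved that
\[
\fd\subseteq J_1+J_2 .
\]
On the other hand, $f_0J\subseteq I\cap J=fV\subseteq\fm^k$. So \eqref{EqAR} gives $J_1J_2\subseteq J\subseteq\fm^\ell$, contradicting Lemma \ref{LemDeep}. Thus $P=J$ is prime, and the proposition follows from Steps 5 and 6.
\end{proof}

\section{The main results}\label{SecMain}

Throughout Lemma \ref{LemAmbient} and Theorems \ref{ThmMain} and \ref{ThmEven}, $(A,\fm)$ is a complete regular local ring with infinite residue field, $\fb$ is a radical ideal of pure height $c\ge1$, and $B=A/\fb$ has dimension $n\ge2$. We first place $B$ in the setting of Proposition \ref{PropDivisor}.

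\begin{lem}\label{LemAmbient}
There is a regular sequence $l_1,\dots,l_{c-1}$ in $\fb$ such that $V=A/(l_1,\dots,l_{c-1})$ is a normal domain. If $B$ is a complete intersection in codimension at most one, then in addition $I=\fb V$ is principal at every height two prime of $V$.
\end{lem}

\begin{proof}
We construct inductively complete intersections $V_i=A/(l_1,\dots,l_i)$, for $0\le i\le c-1$, with two properties:
\begin{itemize}
\item $V_i$ is regular at every prime not containing $\fb$;
\item $\mu\big((\fb V_i)_\fp\big)=\mu(\fb_\fp)-i$ for all $\fp\supseteq\fb$ with $\hgt(\fp/\fb)\le1$.
\end{itemize}
Both hold for $V_0=A$. Let $i\le c-2$. Apply Lemma \ref{LemGeneral} over $V_i$, taking $\fb V_i$ both as the module and as the ideal. No minimal prime of $V_i$ contains $\fb$, so part (i) allows us to take $l_{i+1}$ regular on $V_i$. Part (iii) gives the first property. For $\fp\supseteq\fb$ we have $\mu((\fb V_i)_\fp)\ge c-i\ge2$, so part (ii) gives the second.

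Set $V=V_{c-1}$. By the second property, $I_\fp$ is principal whenever $\hgt(\fp/\fb)\le1$ and $B_\fp$ is a complete intersection. If $\fp\in\Min(I)$, then $B_\fp$ is a field, so $V_\fp$ has principal maximal ideal. Together with the first property, this shows that the Cohen-Macaulay local ring $V$ satisfies $(R_1)$. It is therefore a normal domain.
\end{proof}

\begin{thm}\label{ThmMain}
The ideal $\fb$ is geometrically linked to a prime ideal $\fa$ such that $B'=A/\fa$ has a small Cohen-Macaulay module of rank one. Moreover, $\fa$ can be chosen so that the following hold.
\begin{enumerate}[(i)]
\item If $B$ is a complete intersection in codimension at most one, then $B'$ satisfies $(R_1)$.
\item If in addition $H^{n-1}_\fm(B)=0$, then $B'$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
Take $V$ and $I$ from Lemma \ref{LemAmbient}, and take $f$ and $P$ from Proposition \ref{PropDivisor}. Let $\fa$ be the preimage of $P$ in $A$. Then $\fa\cap\fb$ is generated by the regular sequence formed by $l_1,\dots,l_{c-1}$ and a lift of $f$. The first assertion and (i) follow from the proposition. Part (ii) follows from (i), Lemma \ref{LemLink}(ii) and Serre's criterion.
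\end{proof}

\begin{thm}\label{ThmEven}
Suppose that $B$ is a normal domain. Then $B$ is geometrically linked to a domain that is in turn geometrically linked to a normal domain $B''$, such that $B''$ has a small Cohen-Macaulay module of rank one and
\[
H^i_\fm(B'')\cong H^i_\fm(B)\quad\text{as $A$-modules, for all }i<n .
\]
\end{thm}

\begin{proof}
Keep $V$, $I$ and $P$ from the previous proof. The class of $P$ is the negative of the class of $I$. So $P$ is also principal at every height two prime. Apply Proposition \ref{PropDivisor} to $P$. We get a prime $P''$ such that $P\cap P''$ is principal, and $B''=V/P''$ satisfies $(R_1)$ and has a small Cohen-Macaulay module of rank one.

The ideals $P''$ and $I$ have the same divisor class, so they are isomorphic as modules. Since $V$ is Cohen-Macaulay of dimension $n+1$, for $i<n$ we get
\[
H^i_\fm(B'')\cong H^{i+1}_\fm(P'')\cong H^{i+1}_\fm(I)\cong H^i_\fm(B).
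\]
As $B$ satisfies $(S_2)$, we have $\depth I_\fq\ge\min\{\hgt\fq,3\}$ for every prime $\fq$ of $V$. The same then holds for $P''$. Hence $\depth B''_\fq\ge\min\{\hgt\fq-1,2\}$ for $\fq\supseteq P''$. So $B''$ satisfies $(S_2)$ and is normal.
\end{proof}

We turn to the Linkage Question. The conjecture trivially implies a positive answer for complete rings. Theorem \ref{ThmMain} gives the converse when the residue field is infinite, and the converse holds in the following stronger form.

\begin{cor}\label{CorEquivalence}
Let $R$ be a complete local domain with infinite residue field, of any characteristic, having no small Cohen-Macaulay module. Then there are geometrically linked complete local domains $B$ and $B'$ such that:
\begin{enumerate}[(i)]
\item $B$ is a quasi-Gorenstein module-finite extension of $R$ with no small Cohen-Macaulay module;
\item $B'$ is an almost complete intersection with a small Cohen-Macaulay module of rank one.
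\end{enumerate}
\end{cor}

\begin{proof}
Necessarily $\dim R\ge3$. Tavanfar showed that every complete normal local domain has a module-finite extension that is a quasi-Gorenstein complete local domain (\cite[proof of Proposition 2.7]{Ta1}; see also \cite[Theorem 5.1, Step 1 of the proof]{Ta2}). Let $B$ be such an extension of the normalization of $R$. A small Cohen-Macaulay module over $B$ would be one over $R$, so (i) holds.

Write $B=A/\fb$ with $A$ complete regular local and $\fb\ne0$, and apply Theorem \ref{ThmMain}. By Lemma \ref{LemLink}(i), $\mu(\fa)\le\hgt\fa+1$. If $\fa$ were a complete intersection, then $B$ would be Cohen-Macaulay by \cite{PS}. So equality holds.
\end{proof}

We use the recent counterexamples in the following form. The case $n=3$ is due to \cite{OAI}, and the general case is \cite[Theorem 10.3 and Corollary 10.9]{An}.

\begin{thm}[\cite{OAI,An}]\label{ThmKnown}
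For every $n\ge3$ there are a smooth complex projective surface $Y$ and an ample, globally generated line bundle $H$ on $Y$ with the following property. The completion $R_n$ at the vertex of the section ring of $(Y\times\mathbb P^{n-3},H\boxtimes\cO(1))$ is a normal local domain of dimension $n$ with no small Cohen-Macaulay module.
\end{thm}

\begin{cor}\label{CorNegative}
The Linkage Question has a negative answer. More precisely, in each of the following situations there are two $n$-dimensional domains, quotients of the same power series ring over $\mathbb C$, such that the first has no small Cohen-Macaulay module and the second has one of rank one.
\begin{enumerate}[(i)]
\item $n\ge3$; the rings are geometrically linked, the first is quasi-Gorenstein and the second is an almost complete intersection.
\item $n\ge3$; the rings are both normal, are linked in two steps, and have isomorphic local cohomology modules in all degrees less than $n$.
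\item $n\ge5$; the rings are both normal and are geometrically linked.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow by applying Corollary \ref{CorEquivalence} and Theorem \ref{ThmEven} to $R_n$. For (iii), by Theorem \ref{ThmMain}(ii) it suffices to show that $H^{n-1}_\fm(R_n)=0$. By the K\"unneth formula,
\[
H^{n-1}_\fm(R_n)\cong\bigoplus_{t\in\mathbb Z}\ \bigoplus_{i+j=n-2}H^i(Y,H^{\otimes t})\otimes_{\mathbb C}H^j\big(\mathbb P^{n-3},\cO(t)\big).
\]
The second factor vanishes unless $j=0$, or $j=n-3$ and $t<0$. In the first case $i=n-2\ge3$, so the first factor vanishes because $Y$ is a surface. In the second case $i=1$, and $H^1(Y,H^{\otimes t})=0$ by Kodaira vanishing.
\end{proof}

\begin{rem}
We close with two comments on the scope of these results.
\begin{enumerate}[(i)]
\item By Theorem \ref{ThmEven}, the non-top local cohomology modules of a complete normal domain, viewed over the ambient regular ring, never obstruct by themselves the existence of a small Cohen-Macaulay module of rank one.
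\item The bound $n\ge3$ in Corollary \ref{CorNegative}(i) and (ii) is optimal, since the conjecture holds in dimension two. Part (iii) cannot hold for $n=3$: by Lemma \ref{LemLink}(ii), two geometrically linked normal domains of dimension three are Cohen-Macaulay. We have not decided part (iii) for $n=4$. By Theorem \ref{ThmMain} and Lemma \ref{LemLink}(ii), it holds exactly when some four-dimensional complete normal local $\mathbb C$-algebra $B$, with residue field $\mathbb C$ and $H^3_\fm(B)=0$, has no small Cohen-Macaulay module.
\end{enumerate}
\end{rem}

\end{document}
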